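\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\BR}{\mathbb{R}^3}
\newcommand{\BS}{\mathbb{S}^2}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Ee}{\mathfrak{E}}
\newcommand{\Fe}{\mathfrak{F}}

\begin{document}

\title[The small Deborah number limit in a corotating frame]
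{The small Deborah number limit of the Doi-Onsager equation in a corotating frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang, Zhang and Zhang that the inhomogeneous Doi-Onsager equation converges to the Ericksen-Leslie equation as the Deborah number tends to zero. The main obstacle in their proof is a singular term caused by the time dependence of the linearized operator. We show that this term does not arise when the energy is differentiated in a frame rotating with the director. The remainder of the Hilbert expansion is then controlled by one linear energy inequality, applied to the remainder and to its Laplacian. The non-degeneracy assumption on the director is no longer needed. The spectral information and the Hilbert expansion are also established here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Doi-Onsager theory}

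A nematic liquid crystal is a fluid of rod-like molecules whose axes are locally aligned. The molecular theory \cite{Doi} describes it by a velocity $v(x,t)$ and a probability density $f(x,m,t)$ for the orientation $m\in\BS$ at each point $x\in\BR$. We write
\[
\CR=m\times\na_m,\qquad \la\cdot\ra_f=\int_{\BS}(\cdot)f\,dm,\qquad Q[f]=\la mm-\tfrac13I\ra_f .
\]
Our conventions are $(\na v)_{ij}=\pa_iv_j$, $(\na\cdot\sigma)_i=\pa_j\sigma_{ji}$, and $\kappa=(\na v)^T=D-\Omega$ with $D$ symmetric and $\Omega$ antisymmetric.

The molecules interact through the kernel $\alpha|m\times m'|^2g_\ve(x-x')$, where $g_\ve(x)=\ve^{-3/2}g(x/\sqrt\ve)$ and $g$ is a radial Schwartz function with
\begin{equation}\label{g}
\int g\,dx=1,\qquad 0\le\hat g(\xi)<1\ \text{ for }\xi\ne0,\qquad \hat g''(0)<0.
\end{equation}
Up to an additive constant, the mean-field potential and its local version are
\[
\CU_\ve f=-\alpha\,mm:g_\ve*Q[f],\qquad \CU f=-\alpha\,mm:Q[f].
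\]
Let $\mu=\ln f+\CU_\ve f$. With Deborah number $\ve$ and no translational diffusion, the Doi-Onsager system is
\begin{equation}\label{DO}
\begin{aligned}
&\pa_tf+v\cdot\na f=\ve^{-1}\CR\cdot(f\CR\mu)-\CR\cdot(m\times\kappa m\,f),\qquad\na\cdot v=0,\\
&\rho(\pa_tv+v\cdot\na v)+\na p=\nu\Delta v+\tfrac12\na\cdot(D:\la mmmm\ra_f)\\
&\hspace{4cm}-\ve^{-1}\big(\na\cdot\la m(m\times\CR\mu)\ra_f+\la\na\mu\ra_f\big).
\end{aligned}
\end{equation}
Here $\rho=Re/(1-\gamma)$ and $\nu=\gamma/(1-\gamma)$, where $Re$ is the Reynolds number and $\gamma\in(0,1)$ is the solvent fraction of the viscosity.

\subsection{The Ericksen-Leslie theory}

The continuum theory \cite{Eri,Les} keeps only a director $n(x,t)\in\BS$. With $N=\pa_tn+v\cdot\na n+\Omega n$, it reads
\begin{equation}\label{EL}
\begin{aligned}
&n\times(k\Delta n-\gamma_1N-\gamma_2Dn)=0,\qquad\na\cdot v=0,\\
&\rho(\pa_tv+v\cdot\na v)+\na p=\nu\Delta v+\na\cdot(\sigma^L-k\na n\odot\na n),
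\end{aligned}
\end{equation}
where $\gamma_1=\alpha_3-\alpha_2$, $\gamma_2=\alpha_6-\alpha_5$, $(\na n\odot\na n)_{ij}=\pa_in\cdot\pa_jn$, and
\[
\sigma^L=\alpha_1(nn:D)nn+\alpha_2nN+\alpha_3Nn+\alpha_4D+\alpha_5nn\cdot D+\alpha_6D\cdot nn .
\]

\subsection{From the Doi-Onsager theory to the Ericksen-Leslie theory}

Kuzuu and Doi \cite{KD} obtained the Leslie stress from the molecular theory by a formal expansion, and E and Zhang \cite{EZ} recovered the full system \eqref{EL}. Another formal derivation is given in \cite{DFL}. Wang, Zhang and Zhang \cite{WZZ} justified the limit for smooth solutions. Their method was carried over to tensor models in \cite{WZZ2,LWZ,LX}, and Liu and Wang \cite{LW} treated weak solutions without hydrodynamics.

Let $h$ be the local equilibrium with axis $n(x,t)$, and let $\CH_\ve\phi=\phi/h+\CU_\ve\phi$. The natural energy of a perturbation $\phi$ is $\ve^{-1}\la\phi,\CH_\ve\phi\ra$, and its time derivative contains the singular term $\ve^{-1}\la\phi,\pa_t(1/h)\phi\ra$. In \cite{WZZ} this term is controlled by a lower bound for the dissipation, which requires a global frame adapted to $n$ and a mode-by-mode analysis on a five dimensional space. Nine energy estimates then close the argument. For tensor models the analogous term is handled by explicit computation \cite{WZZ2} or by an eigen-decomposition \cite{LX}.

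Our proof rests on three observations.
\begin{itemize}
\item[1.] The equilibrium $h$ changes only by rotation. Hence $\CD h=0$ for $\CD=\pa_t+v\cdot\na+\omega\cdot\CR$, where $\omega$ is the angular velocity of $n$. If the energy is differentiated with $\CD$, no singular term appears. The price is the term $\omega\cdot\CR\phi$ and one commutator, and neither is singular.
\item[2.] What the energy fails to control is the moment $Q[\phi]$, whose evolution can be estimated directly. So the remainder estimate uses only the sign of the Hessian, and needs no spectral gap or projection.
\item[3.] The same inequality, applied to $\ve^{3/2}\Delta$ of the remainder, controls all the nonlinear terms.
\end{itemize}

From \cite{WZZ} we take the form of the expansion, the operators $\CA$ and $\CH$ below, the above energy together with its cancellation against the elastic stress, the vanishing of the quadratic term in the first corrector, and the idea of deducing the Ericksen-Leslie dissipation from the kinetic structure. Following a symmetry orbit with a moving frame is a familiar device in modulation theory. Every result of \cite{WZZ} that we need is proved below.

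\section{Presentation of the main result}

Let $\la\cdot\ra_s$ be the average over $z\in[0,1]$ with weight $e^{sz^2}$, and set
\[
p(s)=\la z^2(1-z^2)\ra_s,\qquad\alpha^*=\inf_{s>0}1/p(s)\approx6.73 .
\]
Note that $p(s)\to0$ as $s\to\infty$. We fix $\alpha>\alpha^*$ and let $\eta>0$ be the largest root of $\alpha p(\eta)=1$. The stable nematic equilibria (see \cite{LZZ,FS} for the classification of all equilibria) are
\[
h=h_n(m)=e^{\eta(m\cdot n)^2}\Big/\int_{\BS}e^{\eta(m'\cdot n)^2}dm',\qquad n\in\BS .
\]
Let $S_j=\la P_j(m\cdot n)\ra_h$, where $P_j$ is the Legendre polynomial. Let $(\vartheta,\varpi)$ be spherical coordinates about $n$, let $u_0=-\eta\cos^2\vartheta$, and let $g_0(\vartheta)$ be the solution of
\begin{equation}\label{g0}
\frac{(\sin\vartheta\,g_0')'}{\sin\vartheta}-\frac{g_0}{\sin^2\vartheta}-u_0'g_0'=-u_0'
\end{equation}
for which $g_0\cos\varpi$ is smooth on $\BS$. The coefficients in \eqref{EL} are
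\begin{equation}\label{coef}
\begin{gathered}
\lambda=\frac{2S_2}{\la g_0u_0'\ra_h},\qquad k=\frac{\alpha S_2^2}3\int|x|^2g\,dx,\qquad\alpha_1=-\frac{S_4}2,\\
\alpha_2=-\frac{S_2}2\Big(1+\frac1\lambda\Big),\qquad\alpha_3=-\frac{S_2}2\Big(1-\frac1\lambda\Big),\\
\alpha_4=\frac4{15}-\frac{5S_2}{21}-\frac{S_4}{35},\qquad\alpha_5=\frac{S_4+6S_2}7,\qquad\alpha_6=\frac{S_4-S_2}7 .
\end{gathered}
\end{equation}
Thus $\gamma_1=S_2/\lambda$, $\gamma_2=\alpha_2+\alpha_3=-S_2$, and $k>0$ by \eqref{g}.

We denote by $\la\cdot,\cdot\ra$ and $\|\cdot\|$ the product and norm of $L^2(\BR\times\BS)$ or $L^2(\BR)$, and by $(\cdot,\cdot)$ the product of $L^2(\BS)$. The space $H^s$, with norm $\|\cdot\|_s$, counts derivatives in $x$ only. \emph{Mean zero} always refers to the variable $m$. We take $0<\ve<1$, and $c,C$ denote positive constants independent of $\ve$.

Let $L_\ve q=\ve^{-1}(q-g_\ve*q)$. By \eqref{g}, its symbol is comparable to $\min(\ve^{-1},|\xi|^2)$, and
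\begin{equation}\label{UL}
\CU_\ve f=\CU f+\ve\alpha\,mm:L_\ve Q[f].
\end{equation}
Taylor's formula for $\hat g$ gives $U_i=c_i\Delta^i\CU$, with $c_0=1$ and $c_1=\frac16\int|x|^2g$, such that
\begin{equation}\label{Taylor}
\Big\|\CU_\ve f-\sum_{i<j}\ve^iU_if\Big\|_s\le C\ve^j\|\Delta^jf\|_s .
\end{equation}
Put $\theta(v)=m\times\kappa m$ and $d(v)=mm:D$. The body force equals $\alpha\na Q:L_\ve Q$ up to a gradient, where $Q=Q[f]$. Hence \eqref{DO} takes the polynomial form
\begin{equation}\label{DOw}
\begin{aligned}
&\pa_tf+v\cdot\na f=\CR\cdot(J-f\theta(v)),\qquad J=\ve^{-1}(\CR f+f\CR\CU_\ve f),\\
&\rho\la\pa_tv+v\cdot\na v,\vp\ra+\nu\la\na v,\na\vp\ra+\tfrac12\la fd(v),d(\vp)\ra+\la J,\theta(\vp)\ra\\
&\hspace{6cm}=\alpha\la\na Q:L_\ve Q,\vp\ra .
\end{aligned}
\end{equation}
Here and below $\vp$ is an arbitrary divergence free field in $H^1$. We always understand the system in this form.

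From now on $(n,v_0)$ is a solution of \eqref{EL}, \eqref{coef} with $(\na n,v_0)\in C([0,T];H^{19})$, and $f_0=h=h_{n(x,t)}$.

\begin{Definition}\label{def}
A \emph{Hilbert expansion} is a pair $f^a=\sum_{l=0}^3\ve^lf_l$, $v^a=\sum_{l=0}^2\ve^lv_l$ such that the terms of order $\ve^{-1},1,\ve,\ve^2$ cancel when it is inserted in \eqref{DOw} and $\CU_\ve$, $L_\ve$ are expanded in powers of $\ve$. For $l\ge1$ we require that $f_l\in C([0,T];H^{20-4l}(\BR\times\BS))$ has mean zero and that $v_l\in C([0,T];H^{20-4l})$ is divergence free. We also require $\pa_tf_3\in C([0,T];H^2)$.
\end{Definition}

\begin{Theorem}\label{main}
A Hilbert expansion exists. Fix any one, and consider the initial data
\[
f^a(0)+\ve^3f_{R,0},\qquad v^a(0)+\ve^3v_{R,0},
\]
where $f_{R,0}$ has mean zero, $\na\cdot v_{R,0}=0$, and
\begin{equation}\label{data}
\ve^{-1/2}\|f_{R,0}\|+\ve\|\Delta f_{R,0}\|+\|v_{R,0}\|+\ve^{3/2}\|\Delta v_{R,0}\|\le M .
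\end{equation}
There are $\ve_0,C>0$ such that for $\ve<\ve_0$ the system \eqref{DO} has a unique solution on $[0,T]$ with
\[
f-h,\ v\in C([0,T];H^2),\qquad\CR(f-h)\in L^2(0,T;L^2),\qquad v\in L^2(0,T;H^3).
\]
It has the form $f=f^a+\ve^3f_R$, $v=v^a+\ve^3v_R$, and for all $t\in[0,T]$,
\begin{equation}\label{bound}
\big\|(f_R,\ve^{1/2}\na f_R,\ve\Delta f_R)\big\|+\big\|(v_R,\ve^{3/4}\na v_R,\ve^{3/2}\Delta v_R)\big\|\le C .
\end{equation}
\end{Theorem}

\begin{Remark}
This contains the main theorem of \cite{WZZ} (Theorem 2.3; we use the numbering of the first arXiv version). There the data satisfy $\|f_{R,0}\|_{H^2(\BR\times\BS)}+\|v_{R,0}\|_2\le C$ and $\|f_{R,0}\|\le C\ve$, which implies \eqref{data}. The conclusion there is \eqref{bound} with the smaller weights $\ve^{3/2},\ve,\ve^2$ on $\Delta f_R,\na v_R,\Delta v_R$. It is also assumed there that $n$ stays away from a fixed axis, which we do not need.
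\end{Remark}

\begin{Remark}
As in the proof in \cite{WZZ}, the stable critical point is the nematic one with $\alpha>\alpha^*$. The bound on $\pa_tf_3$ is used there as well. Since $|n|=1$, we read the hypothesis $n\in H^{20}$ of \cite{WZZ} as $\na n\in H^{19}$.
\end{Remark}

\section{Spectral analysis at a nematic equilibrium}

In this section and the next, $n\in\BS$ is fixed and $P=I-nn$. Since $1-3z^2=(z(1-z^2))'$, an integration by parts gives
\begin{equation}\label{S2}
S_2(s):=\tfrac12\la3z^2-1\ra_s=sp(s).
\end{equation}
Thus $\alpha S_2=\eta$. As $Q[h]=S_2(nn-\frac13I)$, the function $\ln h+\CU h$ is a constant independent of $m$ and $n$. The derivative of $h_n$ in the direction $Pa$ is
\[
h'[a]=2\eta(m\cdot n)(m\cdot Pa)h,\qquad a\in\BR .
\]
It has mean zero. With $\CH\phi=\phi/h+\CU\phi$, differentiation in $n$ gives
\begin{equation}\label{hprime}
\CH h'[a]=0,\qquad Q[h'[a]]=S_2\big(n(Pa)+(Pa)n\big).
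\end{equation}

The following result is due to \cite[Proposition 4.3]{WZZ}; see also \cite{GWZ}. We prove it by means of the covariance matrix of $mm$, which also appears in the Bingham closure \cite{LWZ}.

\begin{Proposition}\label{hess}
If $\phi\in L^2(\BS)$ has mean zero, then $(\phi,\CH\phi)\ge0$, with equality only if $\phi=h'[a]$ for some $a$. For smooth $w$, the equation $\CH\phi=w+\mathrm{const}$ has a smooth mean zero solution if and only if $(h'[e],w)=0$ for all $e\in\BR$.
\end{Proposition}

We first prove a lemma, by the argument behind Descartes' rule of signs.

\begin{Lemma}\label{sign}
We have $p'(\eta)<0$.
\end{Lemma}

\begin{proof}
Let $\Pi(y)=\alpha y(1-y)-1$ and $F(s)=\int_0^1\Pi(z^2)e^{sz^2}dz$. Then $F(\eta)=0$, and $F'(\eta)$ has the sign of $p'(\eta)$. Since $\alpha>\alpha^*$, there is $s<\eta$ with $F(s)>0$. In particular $\Pi$ has two real roots. Let $\beta_0+\beta_1y$ agree with $e^{(s-\eta)y}$ at these roots, so that $\beta_1<0$. By convexity, $\Pi(y)e^{(s-\eta)y}\le\Pi(y)(\beta_0+\beta_1y)$ for all $y$. Therefore $0<F(s)\le\beta_0F(\eta)+\beta_1F'(\eta)=\beta_1F'(\eta)$.
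\end{proof}

\begin{proof}[Proof of Proposition \ref{hess}]
Take $n=(0,0,1)$ and $z=m_3$. As $q$ runs through a suitable orthonormal basis of the symmetric traceless matrices, $mm:q$ runs through
\[
\sqrt{3/2}\,(m_3^2-\tfrac13);\qquad\sqrt2m_1m_3,\ \sqrt2m_2m_3;\qquad\sqrt2m_1m_2,\ (m_1^2-m_2^2)/\sqrt2 .
\]
These functions are uncorrelated under $h$. Their variances in the three groups are
\[
S_2'(\eta)=p+\eta p',\qquad p,\qquad\tfrac14\la(1-z^2)^2\ra_\eta=p-\tfrac\eta2\la z^2(1-z^2)^2\ra_\eta ,
\]
where $p=p(\eta)=1/\alpha$. The last equality follows by integrating $(z(1-z^2)^2)'=(1-z^2)(1-5z^2)$ by parts. By Lemma \ref{sign}, $\alpha\operatorname{Var}_h(mm:q)\le|q|^2$, with equality only on the span of the second group. For $q=Q[\phi]$, the Cauchy-Schwarz inequality gives
\[
|q|^4=\big(\phi,\,mm:q-\la mm:q\ra_h\big)^2\le(\phi,\phi/h)\operatorname{Var}_h(mm:q)\le\alpha^{-1}(\phi,\phi/h)|q|^2 .
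\]
Hence $(\phi,\CH\phi)=(\phi,\phi/h)-\alpha|q|^2\ge0$. Equality forces $\phi$ to be a combination of $m_1m_3h$ and $m_2m_3h$. The last assertion is the Fredholm alternative, because $\CU$ has finite rank and smooth range.
\end{proof}

\section{The Leslie stress and its dissipation}

The operator $\CA w=-\CR\cdot(h\CR w)$ is symmetric and elliptic, and its kernel consists of the constants. Let $\CA^{-1}$ be its inverse on mean zero functions. Given $b\in\BR$ and a traceless matrix $\kappa=D-\Omega$, define $w=w[b,\kappa]$, up to a constant, by
\begin{equation}\label{w}
-\CA w=h'[b]+\CR\cdot(h\,m\times\kappa m).
\end{equation}
The next lemma is the computation of \cite{KD,EZ} in weak form.

\begin{Lemma}\label{leslie}
We have $\gamma_1>0$. Let $N=P(b+\Omega n)$, and let $\sigma^L$ be formed with this $N$. For all $e\in\BR$ and all traceless $\kappa'=D'-\Omega'$,
\begin{gather}
(h'[e],w)=-Pe\cdot(\gamma_1N+\gamma_2Dn),\label{torque}\\
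\tfrac12\la(mm:D)(mm:D')\ra_h-\big(\CR\cdot(h\,m\times\kappa'm),w\big)=\sigma^L:\kappa'^T.\label{stress}
\end{gather}
\end{Lemma}

\begin{proof}
If $e$ is the unit vector orthogonal to $n$ in the direction $\varpi=0$, then $h'[e]=hu_0'\cos\varpi$, and \eqref{g0} says that $\CA(g_0\cos\varpi)=h'[e]$. By axial symmetry, for all $a,e\in\BR$,
\[
(h'[e],\CA^{-1}h'[a])=\tfrac12\la g_0u_0'\ra_h\,Pe\cdot Pa=\gamma_1Pe\cdot Pa .
\]
In particular $\gamma_1>0$. Since $\CR(mm:D)=2m\times Dm$ and $\CR\cdot(h\,m\times\Omega m)=-h'[\Omega n]$,
\[
\CR\cdot(h\,m\times\kappa m)=h'[\Omega n]-\tfrac12\CA(mm:D),\qquad w=\tfrac12mm:D-\CA^{-1}h'[N].
\]
Now \eqref{torque} follows from \eqref{hprime}. The same formulas show that the left side of \eqref{stress} equals
\begin{equation}\label{lhs}
\Omega'n\cdot(\gamma_1N+\gamma_2Dn)+\gamma_2N\cdot D'n+\la Dm\cdot D'm\ra_h-\tfrac12\la(mm:D)(mm:D')\ra_h .
\end{equation}
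The two averages are
\begin{align*}
\la Dm\cdot D'm\ra_h&=S_2Dn\cdot D'n+\tfrac13(1-S_2)D:D',\\
\la(mm:D)(mm:D')\ra_h&=S_4(nn:D)(nn:D')+\tfrac47(S_2-S_4)Dn\cdot D'n\\
&\quad+2\big(\tfrac1{35}S_4-\tfrac2{21}S_2+\tfrac1{15}\big)D:D'.
\end{align*}
By axial symmetry, it suffices to check the second formula for $D=D'$ in each of the three groups of Section 3. So the last two terms of \eqref{lhs} add up to
\[
\alpha_1(nn:D)(nn:D')+\alpha_4D:D'+(\alpha_5+\alpha_6)Dn\cdot D'n ,
\]
and \eqref{lhs} equals $\sigma^L:(D'+\Omega')$.
\end{proof}

For $\zeta\in\BR$, set $b(\zeta,\kappa)=\gamma_1^{-1}(\zeta-\gamma_2PDn)-\Omega n$, and let $\sigma(\zeta,\kappa)$ be the corresponding $\sigma^L$. Both are linear in $(\zeta,\kappa)$.

\begin{Lemma}\label{diss}
We have $\zeta\cdot b(\zeta,\kappa)+\sigma(\zeta,\kappa):\kappa^T\ge c|\zeta|^2$.
\end{Lemma}

\begin{proof}
By \eqref{torque}, $(h'[e],w)=-Pe\cdot\zeta$, so $|P\zeta|^2\le C\la|\CR w|^2\ra_h$ by the Poincar\'e inequality. Take $e=b$ and $\kappa'=\kappa$, and use \eqref{w}. The left side of the lemma becomes
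\[
\gamma_1^{-1}(n\cdot\zeta)^2+\tfrac12\la(mm:D)^2\ra_h+\la|\CR w|^2\ra_h .\qedhere
\]
\end{proof}

\section{An energy inequality for the linearized system}

We return to $h=h_{n(x,t)}$. For mean zero $\phi$ we write $q=Q[\phi]$ and
\[
\CH_\ve\phi=\phi/h+\CU_\ve\phi,\qquad\CJ\phi=\ve^{-1}h\CR\CH_\ve\phi=\ve^{-1}(\CR\phi+\phi\CR\CU h+h\CR\CU_\ve\phi).
\]
Given a divergence free field $v$, consider the linear system
\begin{equation}\label{lin}
\begin{aligned}
&\pa_t\phi+v\cdot\na\phi=\CR\cdot(\CJ\phi-h\theta(u))+G,\qquad\na\cdot u=0,\\
&\rho\la\pa_tu,\vp\ra+\nu\la\na u,\na\vp\ra+\tfrac12\la hd(u),d(\vp)\ra+\la\CJ\phi,\theta(\vp)\ra=\la G',\vp\ra .
\end{aligned}
\end{equation}
We measure $G$ by the best constant $\|G\|_-$ in $|\la G,\chi\ra|\le\|G\|_-\|\CR\chi\|$. Thus $\|\CR\cdot V\|_-\le\|V\|$, and $\|G\|_-\le\|G\|$ if $G$ has mean zero. The energy is
\begin{align*}
E(\phi,u)&=\ve^{-1}\la\phi,\CH_\ve\phi\ra+\|q\|^2+\rho\|u\|^2\\
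&=\ve^{-1}\la\phi,\CH\phi\ra+\alpha\la q,L_\ve q\ra+\|q\|^2+\rho\|u\|^2 .
\end{align*}
All four terms in the last line are nonnegative. Since $\la\phi,\phi/h\ra=\la\phi,\CH_\ve\phi\ra+\alpha\la q,g_\ve*q\ra$, we also have
\begin{equation}\label{L2}
\|\phi\|^2\le C\big(\ve E+\la q,g_\ve*q\ra\big)\le CE .
\end{equation}

\begin{Proposition}\label{key}
Assume that $v$ is bounded and $\na v\in L^1_tL^\infty$. Let $(\phi,u)\in C_tL^2$ solve \eqref{lin}, where $\phi$ has mean zero and $\|\CR\phi\|$, $\|\na u\|$, $\|G\|_-$, $\|G'\|_{-1}$ belong to $L^2_t$. Then
\[
\frac{dE}{dt}+\nu\|\na u\|^2\le C(1+\|\na v\|_{L^\infty})E+C\big(\|G\|_-^2+\|G'\|_{-1}^2\big),
\]
where $C$ depends on $v$ only through $\sup|v|$.
\end{Proposition}

The proof needs one commutator estimate, which follows from the usual symmetrization of a nonlocal Dirichlet form.

\begin{Lemma}\label{comm}
Let $v$ be divergence free, and let $W(x)$ be a skew-symmetric linear map on the symmetric traceless matrices. If both are bounded and Lipschitz, then for $q\in H^1$,
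\[
|\la v\cdot\na q+Wq,L_\ve q\ra|\le C\|(\na v,\na W)\|_{L^\infty}\big(\|q\|^2+\la q,L_\ve q\ra\big).
\]
\end{Lemma}

\begin{proof}
Write $\delta q=q(x)-q(y)$. For any rapidly decreasing kernel $\Phi$, scaled like $g_\ve$, Plancherel's theorem gives
\begin{equation}\label{planch}
\frac1\ve\iint|\Phi_\ve(x-y)||\delta q|^2\le C\int\min(\ve^{-1},|\xi|^2)|\hat q|^2d\xi\le C\la q,L_\ve q\ra .
\end{equation}
Moreover $\la r,L_\ve q\ra=\frac1{2\ve}\iint g_\ve(x-y)\,\delta r:\delta q$.

For $r=v\cdot\na q$ we have $2\delta r:\delta q=(v(x)\cdot\na_x+v(y)\cdot\na_y)|\delta q|^2$. Hence
\[
\la v\cdot\na q,L_\ve q\ra=-\frac1{4\ve}\iint\delta v\cdot\na g_\ve(x-y)\,|\delta q|^2,
\]
and we apply \eqref{planch} with $\Phi=|x||\na g|$.

For $r=Wq$, skew-symmetry gives $\delta r:\delta q=(\delta W)q(y):\delta q$. Therefore
\[
2|\delta r:\delta q|\le\|\na W\|_{L^\infty}\big(|x-y|^2|q(y)|^2+|\delta q|^2\big).
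\]
We conclude by \eqref{planch} and $\int|x|^2|g_\ve|\le C\ve$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We compute as if $\phi$ were smooth in $x$. This is justified by mollification, because the commutator of $v\cdot\na$ with a mollifier, applied to $\phi$, tends to zero in $L^1_tL^2$ \cite[Lemma II.1]{DL}. Set
\[
\dot n=\pa_tn+v\cdot\na n,\qquad\omega=n\times\dot n,\qquad\CD=\pa_t+v\cdot\na+\omega\cdot\CR .
\]
Then $|\omega|\le C$ and $|\na\omega|\le C(1+|\na v|)$. Since $\omega\cdot\CR h=-h'[\dot n]$, we have
\[
\CD h=0 .
\]
Also $Q[\CD\phi]=\pa_tq+v\cdot\na q+Wq$, where $Wq=q\hat\omega-\hat\omega q$ and $\hat\omega m=\omega\times m$. The map $W$ is skew-symmetric. As $\CD-\pa_t$ is a divergence free vector field on $\BR\times\BS$,
\[
\frac12\frac d{dt}\la\phi,\CH\phi\ra=\la\CD\phi,\phi/h\ra-\alpha\la Q[\CD\phi],q\ra=\la\CD\phi,\CH\phi\ra .
\]
Put $\psi=\ve^{-1}\CH_\ve\phi$, so that $\CJ\phi=h\CR\psi$. By \eqref{UL},
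\begin{equation}\label{ident}
\frac1{2\ve}\frac d{dt}\la\phi,\CH_\ve\phi\ra=\la\CD\phi,\psi\ra-\alpha\la v\cdot\na q+Wq,L_\ve q\ra .
\end{equation}
The first equation of \eqref{lin} gives
\[
\la\CD\phi,\psi\ra=-\la h\CR\psi,\CR\psi\ra+\la\CJ\phi,\theta(u)\ra-\la\phi\,\omega,\CR\psi\ra+\la G,\psi\ra .
\]
The second term cancels when we add the second equation with $\vp=u$. Testing the first equation with $mm:q$ yields
\[
\frac12\frac d{dt}\|q\|^2\le C\|q\|\big(\|\CR\psi\|+\|\na u\|+\|G\|_-\big).
\]
We add these relations and apply Lemma \ref{comm} to the last term of \eqref{ident}:
\begin{align*}
\frac12\frac{dE}{dt}+c\|\CR\psi\|^2+\nu\|\na u\|^2
&\le C(\|\phi\|+\|G\|_-)\|\CR\psi\|+C\|q\|(\|\na u\|+\|G\|_-)\\
&\quad+\|G'\|_{-1}\|u\|_1+C(1+\|\na v\|_{L^\infty})E .
\end{align*}
Young's inequality and \eqref{L2} finish the proof.
\end{proof}

\section{The small Deborah number limit}

\subsection{Hilbert expansion}

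\begin{Proposition}\label{hilbert}
A Hilbert expansion exists.
\end{Proposition}

We shall use the following theorem of J.-L. Lions \cite[Theorem 10.9]{Bre}. Let $\mathbb V\subset\mathbb H\subset\mathbb V'$ be a Hilbert triple. Let $\mathcal L(t):\mathbb V\to\mathbb V'$ be measurable and uniformly bounded, with $\la\mathcal LY,Y\ra\ge c\|Y\|_{\mathbb V}^2-C\|Y\|_{\mathbb H}^2$. Then for $F\in L^2_t\mathbb V'$ and any initial value in $\mathbb H$, the equation $\pa_tY+\mathcal LY=F$ has a solution in $C_t\mathbb H\cap L^2_t\mathbb V$.

To count derivatives, write $u\in\CX^s$ if $\pa_t^ju\in C([0,T];H^{s-2j})$ for $2j\le s$. A function which also depends on $m$ belongs to $\CX^s$ if it is a finite sum of such $u$, each multiplied by a smooth function of $(n,m)$. Differentiating \eqref{EL} in time shows that $\na n,v_0\in\CX^{19}$ and $\pa_tn\in\CX^{18}$. For $2\le s\le19$, the class $\CX^s$ is an algebra. It is preserved by $\CR$, by $\CA^{-1}$, and by the inverse of $\CH$ orthogonal to its kernel, since these operators are covariant under rotations.

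\begin{proof}[Proof of Proposition \ref{hilbert}]
{\bf Step 1.} The hierarchy. Expand $w=\ve^{-1}(\ln f^a+\CU_\ve f^a)$ as a formal series $\sum\ve^lw_l$, modulo functions of $(x,t)$. Then
\begin{equation}\label{H1}
w_l=\CH f_{l+1}+U_1f_l+r_l\qquad(l=0,1,2),
\end{equation}
where
\[
r_0=0,\qquad r_1=U_2h-\frac{f_1^2}{2h^2},\qquad r_2=U_3h+U_2f_1-\frac{f_1f_2}{h^2}+\frac{f_1^3}{3h^3}.
\]
As formal series, $J=f^a\CR w$, and $\alpha\na Q:L_\ve Q$ differs from $(\na f^a,w)$ by a gradient. The terms of order $\ve^{-1}$ in \eqref{DOw} vanish. With $\CB(v)f=v\cdot\na f+\CR\cdot(f\theta(v))$, the terms of order $\ve^l$ are
\begin{gather}
\pa_tf_l+\sum_{i+j=l}\big(\CB(v_i)f_j-\CR\cdot(f_i\CR w_j)\big)=0,\label{H2}\\
\begin{aligned}
&\rho\la\pa_tv_l,\vp\ra+\nu\la\na v_l,\na\vp\ra\\
&\quad+\sum_{i+j=l}\Big(\rho\la v_i\cdot\na v_j,\vp\ra+\tfrac12\la f_id(v_j),d(\vp)\ra-\la\CB(\vp)f_i,w_j\ra\Big)=0.
\end{aligned}\label{H3}
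\end{gather}
We regard \eqref{H2} as the definition of $w_l$. By Proposition \ref{hess}, \eqref{H1} can be solved for $f_{l+1}$ exactly when
\begin{equation}\label{H4}
(h'[e],\,w_l-U_1f_l-r_l)=0\qquad\text{for all }e\in\BR .
\end{equation}
In that case $f_{l+1}=f_{l+1}^\perp+h'[a_{l+1}]$, where $f_{l+1}^\perp$ is determined and $a_{l+1}(x,t)\in\BR$ is free. Since $k=2\alpha c_1S_2^2$, \eqref{hprime} gives
\begin{equation}\label{U1}
(h'[e],U_1f)=-kS_2^{-1}Pe\cdot(\Delta Q[f])n .
\end{equation}

{\bf Step 2.} The order $l=0$. Equation \eqref{H2} says that $w_0=w[\pa_tn+v_0\cdot\na n,(\na v_0)^T]$. By \eqref{U1}, $(h'[e],U_1h)=-kPe\cdot\Delta n$. In view of \eqref{torque}, \eqref{H4} is therefore the director equation in \eqref{EL}. It implies
\[
\la\vp\cdot\na h,w_0\ra=-k\la\vp\cdot\na n,\Delta n\ra=k\la\na n\odot\na n,\na\vp\ra .
\]
Together with \eqref{stress}, this shows that \eqref{H3} is the momentum equation in \eqref{EL}. So both conditions hold, and $w_0,f_1^\perp\in\CX^{18}$.

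{\bf Step 3.} The orders $l=1,2$. Let $s=19-3l$. By induction, $f_l^\perp,w_{l-1}\in\CX^{s+2}$ and $v_{l-1}\in\CX^{s+3}$ are known, and so is $f_1\in\CX^{s+4}$ when $l=2$. Also $U_{l+1}h\in\CX^s$. The unknowns are $(a,v)=(a_l,v_l)$.

Let $\ell$ stand for any affine function of $(a,\na a,v)$ whose constant term lies in $\CX^s$, and whose other coefficients lie in $\CX^s$ up to smooth functions of $(n,m)$. Then \eqref{H2} gives
\[
w_l=w[\pa_ta,\kappa]+\ell,\qquad\kappa=(\na v)^T .
\]
By \eqref{U1} and \eqref{hprime}, $(h'[e],U_1f_l)=-kPe\cdot\Delta a+\ell$. The term $(h'[e],r_l)$ is also of type $\ell$. This is clear for $l=2$. For $l=1$ the quadratic part $(h'[e],h'[a]^2/h^2)$ vanishes, since its integrand is odd under $m\mapsto m-2(m\cdot n)n$.

By \eqref{torque}, \eqref{H4} is thus the projection by $P$ of the first equation below. We impose this equation without the projection. By \eqref{stress}, \eqref{H3} then becomes the second one:
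\begin{equation}\label{LEL}
\begin{aligned}
&\pa_ta=b(k\Delta a,\kappa)+\ell,\\
&\rho\la\pa_tv,\vp\ra+\nu\la\na v,\na\vp\ra+\la\sigma(k\Delta a,\kappa),\na\vp\ra=\la\ell,\na\vp\ra+\la\ell',\vp\ra .
\end{aligned}
\end{equation}
Here $\ell'$ is like $\ell$, but may also contain $\Delta a$ and $\na v$.

We write \eqref{LEL} as $\pa_tY+\mathcal LY=F$ for $Y=(a,v)$. Take $\mathbb V=H^{s+2}\times H^{s+1}$ and $\mathbb H=H^{s+1}\times H^s$, with divergence free second components, and
\[
\|Y\|_{\mathbb H}^2=\|a\|^2+\sum_{|\beta|\le s}\big(k\|\na\pa^\beta a\|^2+\rho\|\pa^\beta v\|^2\big).
\]
Put $\zeta_\beta=k\Delta\pa^\beta a$ and $\kappa_\beta=\pa^\beta\kappa$. The commutators of $\pa^\beta$ with the coefficients of $b$ and $\sigma$ are of lower order, as are $\ell$ and $\ell'$. Hence
\[
\la\mathcal LY,Y\ra\ge\sum_{|\beta|\le s}\int\big(\zeta_\beta\cdot b(\zeta_\beta,\kappa_\beta)+\sigma(\zeta_\beta,\kappa_\beta):\kappa_\beta^T+\nu|\kappa_\beta|^2\big)dx-C\|Y\|_{\mathbb V}\|Y\|_{\mathbb H}.
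\]
By Lemma \ref{diss}, Lions' theorem applies. It gives a solution on $[0,T]$ for any initial value in $\mathbb H$. Differentiating \eqref{LEL} in time, we get $a\in\CX^{s+1}$ and $v\in\CX^s$. Therefore $f_l\in\CX^{s+1}$ and $w_l,f_{l+1}^\perp\in\CX^{s-1}$, which continues the induction.

Finally we take $f_3=f_3^\perp$. Then $f_1,v_1,f_2,v_2,f_3$ belong to $\CX^{17},\CX^{16},\CX^{14},\CX^{13},\CX^{12}$ respectively, which is more than Definition \ref{def} requires.
\end{proof}

\subsection{The remainder equations}

Fix a Hilbert expansion and let $Q^a=Q[f^a]$. The pair $(f^a,v^a)$ solves \eqref{DOw} with residuals $R$ and $\la R',\vp\ra$ added to the right sides, and $R$ has mean zero. Apply \eqref{Taylor} to $f_l$ with $j=4-l$. The terms of order less than $\ve^3$ cancel by definition, so that
\begin{equation}\label{app}
\begin{gathered}
\|R\|_2+\|R'\|_1\le C\ve^3,\qquad\|f^a-h\|_2+\|\CU_\ve f^a-\CU h\|_2\le C\ve,\\
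\|\na f^a\|_2+\|v^a\|_3+\|(\na Q^a,\na L_\ve Q^a)\|_{W^{1,\infty}}\le C .
\end{gathered}
\end{equation}

Write $f=f^a+\phi$ and $v=v^a+u$. The difference of the two fluxes $J$ is $\CJ\phi+K$, where
\[
K=\ve^{-1}\phi\,\CR(\CU_\ve f^a-\CU h)+\ve^{-1}(f-h)\CR\CU_\ve\phi .
\]
Hence \eqref{DOw} is equivalent to \eqref{lin}, with the full velocity $v$ and with
\begin{equation}\label{src}
G=\CR\cdot G_1-G_2,\qquad G'=-\na\cdot\Sigma+\alpha Z-R'.
\end{equation}
Here
\begin{align*}
G_1&=K-(f-h)\theta(u)-\phi\,\theta(v^a),\qquad G_2=u\cdot\na f^a+R,\\
\la\Sigma,\na\vp\ra&=\rho\la v\otimes u+u\otimes v^a,\na\vp\ra-\tfrac12\la(f-h)d(u)+\phi\,d(v^a),d(\vp)\ra-\la K,\theta(\vp)\ra,\\
Z&=\na Q^a:L_\ve q-q:\na L_\ve Q^a+\na q:L_\ve q .
\end{align*}
Note that $G_2$ has mean zero. In $Z$ we have dropped the gradient $\na(q:L_\ve Q^a)$.

\subsection{Error estimates}

Define
\[
\Ee=E(\phi,u)+\ve^3E(\Delta\phi,\Delta u),\qquad\Fe=\|\na u\|^2+\ve^3\|\na\Delta u\|^2,
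\]
and $\|a\|_*=\|a\|+\ve^{3/2}\|a\|_2$. Apply the first inequality of \eqref{L2} to $\Delta\phi$, and note that $\ve^2\la\Delta q,g_\ve*\Delta q\ra\le C\|q\|^2$. With interpolation, this gives
\begin{equation}\label{coer}
\|\phi\|+\ve^{1/2}\|\phi\|_1+\ve\|\phi\|_2+\|L_\ve^{1/2}q\|+\|u\|_*\le C\Ee^{1/2},\qquad\|\na u\|_*\le C\Fe^{1/2}.
\end{equation}
We call a solution of \eqref{lin}, \eqref{src} \emph{regular} if $\phi$ has mean zero, $(\phi,u)\in C_tH^2$ and $(\CR\phi,\na u)\in L^2_tH^2$.

\begin{Proposition}\label{error}
For small $\ve$, a regular solution satisfies $d\Ee/dt\le C(\Ee+\ve^6)$ on any time interval on which $\Ee\le\ve^4$.
\end{Proposition}

\begin{proof}
By \eqref{coer} and \eqref{app}, the assumption gives $\|\phi\|_2+\|f-h\|_2\le C\ve$ and $\|v\|_2\le C$. Let $\Lambda=\Ee^{1/2}+\ve\Fe^{1/2}+\ve^3$. We show that all sources are $O(\Lambda)$.

{\bf Step 1.} The terms in \eqref{src}. Since $H^2(\BR)$ is an algebra contained in $L^\infty$, we have $\|ab\|_*\le C\|a\|_2\|b\|_*$ whenever one factor is a polynomial in $m$ of bounded degree. This covers every product in $K,G_1,G_2,\Sigma$. Hence
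\[
\|(G_1,G_2,\Sigma)\|_*\le C\big(\|\phi\|_*+\|u\|_*+\ve\|\na u\|_*+\ve^3\big)\le C\Lambda .
\]
For $Z$ we use $\|L_\ve q\|_{-1}\le C\|L_\ve^{1/2}q\|$, $\|L_\ve q\|_s\le\ve^{-1}\|q\|_s$ and $L^{6/5}\subset H^{-1}$:
\begin{align*}
\|Z\|_{-1}&\le C\big(\|L_\ve^{1/2}q\|+\|q\|+\ve^{-1}\|\na q\|_{L^3}\|q\|\big)\le C\Ee^{1/2},\\
\ve^{3/2}\|Z\|_1&\le C\ve^{1/2}\big(\|q\|_1+\|q\|_2^2\big)\le C\Ee^{1/2}.
\end{align*}
Therefore
\[
\|G\|_-+\|G'\|_{-1}+\ve^{3/2}\big(\|\Delta G\|_-+\|\Delta G'\|_{-1}\big)\le C\Lambda .
\]

{\bf Step 2.} The commutators. The pair $(\Delta\phi,\Delta u)$ also solves \eqref{lin}, with the sources
\begin{gather*}
\Delta G-[\Delta,v\cdot\na]\phi+\CR\cdot\big([\Delta,\CJ]\phi-[\Delta,h]\theta(u)\big),\\
\la\Delta G',\vp\ra-\tfrac12\la[\Delta,h]d(u),d(\vp)\ra-\la[\Delta,\CJ]\phi,\theta(\vp)\ra .
\end{gather*}
The term $[\Delta,v\cdot\na]\phi$ has mean zero, and
\[
\ve[\Delta,\CJ]\phi=[\Delta,\CR\CU h]\phi+[\Delta,h]\CR\CU_\ve\phi
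\]
contains no derivative of $\phi$ in $m$. After multiplication by $\ve^{3/2}$, the $L^2$ norms of all these commutators are bounded by
\[
C\big(\ve^{3/2}\|\na v\|_2\|\phi\|_2+\ve^{1/2}\|\phi\|_1+\ve^{3/2}\|u\|_2\big)\le C\Lambda .
\]
Here we used $\ve^{3/2}\|\na v\|_2\le C(\ve^{3/2}+\Fe^{1/2})$ and $\|\phi\|_2\le C\ve$.

{\bf Step 3.} Conclusion. Apply Proposition \ref{key} to $(\phi,u)$ and to $\ve^{3/2}(\Delta\phi,\Delta u)$:
\[
\frac{d\Ee}{dt}+\nu\Fe\le C(1+\|\na v\|_{L^\infty})\Ee+C\ve^2\Fe+C\ve^6 .
\]
Since $\Ee\le\ve^4$, we have
\[
\|\na v\|_{L^\infty}\Ee\le C\Ee+C\ve^{-3/2}\Fe^{1/2}\Ee\le C(\Ee+\ve\Fe).
\]
For small $\ve$ the terms in $\Fe$ are absorbed by the left side.
\end{proof}

It remains to construct solutions for fixed $\ve$. Let $\mathcal Y=\|\phi\|_2^2+\rho\|u\|_2^2$.

\begin{Lemma}\label{local}
There is $\delta>0$ such that for each small $\ve$ there is $\tau_\ve>0$ with the following property. Any data at a time $t_0<T$, with $\phi$ of mean zero, $\na\cdot u=0$ and $\mathcal Y\le\delta$, give rise to a regular solution on $[t_0,\min(t_0+\tau_\ve,T)]$.
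\end{Lemma}

\begin{proof}
Let $\mathcal Z=\|\CR\phi\|_2^2+\|\na u\|_2^2$ and suppose $\mathcal Y\le1$. Pair \eqref{lin} with $(\phi,u)$ in $H^2$. The terms $\ve^{-1}\CR\cdot\CR\phi$ and $\nu\Delta u$ contribute $c\mathcal Z$ to the left side. The leading part of $\la hd(u),d(\vp)\ra$ is nonnegative. The terms containing $(f-h)\na u$ are bounded by $C\|f-h\|_2\mathcal Z$.

Every other term is bounded by $C_\ve(1+\mathcal Z^{1/2})$. For the transport term this is the usual commutator estimate. In the two coupling terms we let $\CR$ act on the smooth factors $h\theta(u)$ and $\theta(\vp)$. For the rest we use the product estimates above. Thus
\[
\frac{d\mathcal Y}{dt}+c\mathcal Z\le C(\ve+\mathcal Y^{1/2})\mathcal Z+C_\ve .
\]
If $\delta$ and $\ve$ are small, then $\mathcal Y\le2\delta$ and $\int\mathcal Z\,dt\le C_\ve$ on an interval of length $\tau_\ve$.

Now project the system onto frequencies $|\xi|\le j$, spherical harmonics of degrees $1,\dots,j$, and divergence free velocities. This gives an ordinary differential equation in $L^2$. The projections are orthogonal and commute with $\na$, so its solutions obey the same bounds uniformly in $j$. Weak compactness and the Aubin-Lions lemma on bounded sets give a solution as $j\to\infty$. It is continuous in $H^2$, because its mollifications in $x$ form a Cauchy family in $C_tH^2$, by the commutator lemma used in Proposition \ref{key}.
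\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{hilbert}. We have $E(\phi,u)\le C(\ve^{-1}\|\phi\|^2+\|u\|^2)$, so \eqref{data} gives $\Ee(0)\le C\ve^6$. As long as $\Ee\le\ve^4$, \eqref{coer} gives $\mathcal Y\le C\ve\le\delta$, and Lemma \ref{local} continues the solution. On the same interval, Proposition \ref{error} and Gronwall's inequality give $\Ee\le C\ve^6$, which is less than $\ve^4/2$ for small $\ve$. By continuity, the solution exists on $[0,T]$ and $\Ee\le C\ve^6$ there. Since $(\phi,u)=\ve^3(f_R,v_R)$, the bound \eqref{bound} follows from \eqref{coer} and $\|\na u\|^2\le\|u\|\|\Delta u\|$.

For uniqueness, let $(\bar f,\bar v)$ be another solution in the stated class. Then $(\phi,u)=(f-\bar f,v-\bar v)$ solves \eqref{lin}, \eqref{src} with $(f^a,v^a)$ replaced by $(\bar f,\bar v)$ and $R=R'=0$. We have $\|f-h\|_2\le C\ve$ and $\|u\cdot\na\bar f\|\le C\|u\|_{L^3}\|\na\bar f\|_1$. Also $\|Z\|_{-1}\le C_\ve\|q\|$, because $\na\bar Q$, $\na L_\ve\bar Q$ and $\na q$ are bounded in $L^3$. Allowing $C_\ve$ to depend on the two solutions, we obtain
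\[
\|G\|_-+\|G'\|_{-1}\le C\ve\|\na u\|+C_\ve(1+\|\na\bar v\|_{L^\infty})E^{1/2}.
\]
For small $\ve$, Proposition \ref{key} gives
\[
\frac{dE}{dt}\le C_\ve\big(1+\|\na v\|_{L^\infty}+\|\na\bar v\|_{L^\infty}^2\big)E .
\]
The coefficient is integrable in time and $E(0)=0$, so $E\equiv0$.
\end{proof}

\end{document}
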